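\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\TLIM}{\mathrm{TLIM}}
\newcommand{\TIM}{\mathrm{TIM}}
\newcommand{\LIM}{\mathrm{LIM}}
\newcommand{\LUC}{\mathit{LUC}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sdiff}{\mathbin{\triangle}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{point}[thm]{}

\begin{document}
\title{Invariant means from the translates of one F\o{}lner set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hopfensperger used Ornstein--Weiss quasi-tilings to show that, on a unimodular
amenable group, each topological left-invariant mean is the limit of a F\o{}lner
net. This note gives a one-page proof from F\o{}lner's condition: the sets of the
net are disjoint unions of right translates of a F\o{}lner set. The same argument
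handles groups that are not $\sigma$-compact, and Fubini's theorem shows that the
conclusion fails for all remaining groups. Short proofs are also given of the
other three results announced in the abstract of Hopfensperger's thesis, on the
number of invariant means, on Paterson's conjecture, and on lattices.
\end{abstract}
\maketitle

\section*{History}

\begin{point}
Throughout, $G$ is an amenable locally compact Hausdorff group. Write $\TLIM(G)$
for its topological left-invariant means, and $\TLIM_0(G)$ for those which are
limits of F\o{}lner nets. Chou \cite{Chou} proved for $\sigma$-compact $G$ that the
convex hull of $\TLIM_0(G)$ is dense in $\TLIM(G)$. Hindman and Strauss \cite{HS}
found that on the semigroup $\mathbb N$ no convex hull is needed. For groups, the
matter was settled by Hopfensperger \cite{Limit}, \cite[Chapter IV]{Thesis}.
\end{point}

\begin{thm}[Hopfensperger]\label{main}
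$\TLIM_0(G)=\TLIM(G)$ if and only if $G$ is unimodular or is not $\sigma$-compact.
\end{thm}

\begin{point}
I take this to be the main theorem of the thesis \cite{Thesis}, and I know of no
earlier proof besides Hopfensperger's. That proof uses Chou's theorem to reduce to
the convexity of $\TLIM_0(G)$, which calls for F\o{}lner sets of nearly equal measure
approximating two given means. In the unimodular case these are obtained by
comparing three notions of invariance through the work of Emerson and Greenleaf
\cite{EG}, cutting a large set into quasi-tiles by the theorem of Ornstein and
Weiss \cite{OW}, and keeping some of the tiles.

The proof below omits all of these steps. It fixes one F\o{}lner set $F$, sorts the
points $x\in G$ by the average of a test function over $Fx$, and lets the given
mean decide how many translates to take from each class.

The ingredients have precedents. Identity \eqref{identity} is classical and also
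underlies Chou's theorem. Disjoint unions serve as convex combinations in
\cite{HS,Limit}. In \cite{Limit}, quasi-tiles are sorted by their averages, and a
pigeonhole argument is used when $G$ is not $\sigma$-compact. The contribution here
is to apply the sorting to $G$ itself, so that no set ever has to be cut up.
\end{point}

\begin{point}
The next three sections contain the whole proof of Theorem~\ref{main}. The last
three, which do not depend on it, prove the remaining results in the abstract of
\cite{Thesis}. No result of the thesis is assumed.
\end{point}

\section*{Definitions}

\begin{point}
Left Haar measure is written $|E|$, and $|Ex|=|E|\Delta(x)$. Put
$l_x\phi(y)=\phi(x^{-1}y)$. The set $P_1(G)$ of probability densities in $L_1(G)$ is
preserved by the involution $f^\dag(t)=f(t^{-1})\Delta(t^{-1})$. A \emph{mean} is a
positive unital functional on $L_\infty(G)=L_1(G)^*$. Means carry the
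$w^*$-topology, and $m(E)$ abbreviates $m(1_E)$. A mean belongs to $\TLIM(G)$ if
$m(f*\phi)=m(\phi)$ for all $f\in P_1(G)$ and $\phi\in L_\infty(G)$.

A compact set $F$ of positive measure gives the mean $\mu_F=1_F/|F|$. Call $F$
\emph{$(K,\epsilon)$-invariant} if $|kF\Sdiff F|<\epsilon|F|$ for all $k\in K$.
A net $\{F_i\}$ is a \emph{F\o{}lner net} if, for every compact $K$ and $\epsilon>0$,
its terms are eventually $(K,\epsilon)$-invariant. Its limits and accumulation
points are those of $\{\mu_{F_i}\}$.
\end{point}

\begin{point}\label{facts}
We use three textbook facts; see \cite[Chapters 2 and 3]{Greenleaf}.
\begin{enumerate}
\item[(a)] (F\o{}lner's condition.) There is a $(K,\epsilon)$-invariant set for every
compact $K$ and $\epsilon>0$.
\item[(b)] Along a F\o{}lner net, $\|f*\mu_{F_i}-\mu_{F_i}\|_1\to0$ for each
$f\in P_1(G)$. Its accumulation points therefore lie in $\TLIM(G)$.
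\item[(c)] Each $m\in\TLIM(G)$ satisfies $m(l_x\phi)=m(\phi)$.
\end{enumerate}
\end{point}

\begin{point}\label{unions}
Suppose $F$ is $(K,\epsilon)$-invariant. So is each $Fx$, because right translation
multiplies both sides of the defining inequality by $\Delta(x)$. So is each finite
disjoint union $A=\bigsqcup_x Fx$, because
\[
|kA\Sdiff A|\leq\sum_x|kFx\Sdiff Fx|<\epsilon\sum_x|Fx|=\epsilon|A|.
\]
\end{point}

\begin{point}
For $\phi\in L_\infty(G)$, let
\[
\phi_F(x)=\mu_{Fx}(\phi)=\frac1{|F|}\int_F\phi(tx)\dd t=(\mu_F^\dag*\phi)(x).
\]
This function is bounded. It is continuous, since $x\mapsto\mu_{Fx}$ is
norm-continuous into $L_1(G)$. The definition of $\TLIM(G)$ gives
\begin{equation}\label{identity}
m(\phi)=m(\phi_F)\qquad\text{for } m\in\TLIM(G).
\end{equation}
\end{point}

\section*{Approximating a mean by translates}

\begin{lem}\label{room}
Let $G$ be noncompact, and either unimodular or not $\sigma$-compact. Let
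$m\in\TLIM(G)$, and let $X$ be a Borel set with $m(X)>0$. For all large $c$, the set
\[
X'=\{x\in X: 1/c\leq\Delta(x)\leq c\}
\]
is not precompact.
\end{lem}
\begin{proof}
A disjoint family of left translates of $X$ has at most $1/m(X)$ members. Take a
maximal one, $g_1X,\ldots,g_nX$. Every $gX$ meets one of these sets, so
$G=\bigcup_i g_iXX^{-1}$. Hence $X$ is not precompact, which settles the unimodular
case. If $G$ is not $\sigma$-compact, the same equation shows that $X$ is not a
countable union of precompact sets. But $X$ is the increasing union of the sets
$X'$ for $c=1,2,\ldots$.
\end{proof}

\begin{thm}\label{positive}
Let $G$ be unimodular or not $\sigma$-compact. Then every $m\in\TLIM(G)$ is the limit
of a F\o{}lner net.
\end{thm}
\begin{proof}
If $G$ is compact, \eqref{identity} with $F=G$ says that $m=\mu_G$. Assume $G$ is not
compact. Fix a compact $K$, an $\epsilon>0$, and finitely many elements of
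$L_\infty(G)$. Regard the latter as one function $\phi$ with values in
$\mathbb C^d$, under the maximum norm. It is enough to find a
$(K,\epsilon)$-invariant set $A$ with $\|\mu_A(\phi)-m(\phi)\|<3\epsilon$: indexed by
the data just fixed, these sets form a F\o{}lner net converging to $m$.

Take any $(K,\epsilon)$-invariant set $F$. Since $\phi_F$ is bounded and continuous,
there are a finite Borel partition $\{X_j\}$ of $G$ and vectors $v_j$ such that
$\|\phi_F-v_j\|\leq\epsilon$ on $X_j$. Put $p_j=m(X_j)$. By \eqref{identity},
\begin{equation}\label{first}
\Big\|m(\phi)-\sum_jp_jv_j\Big\|\leq\epsilon.
\end{equation}
Discard the indices with $p_j=0$. By Lemma~\ref{room}, choose $c$ so that none of
the remaining sets $X_j'$ is precompact.

Let $T>0$. For each $j$ in turn, select translates $Fx$ with $x\in X_j'$, one at a
time and disjoint from everything selected so far, until their total measure $a_j$
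is at least $p_jT$. A further translate is always available: if $B$ is the union of
the earlier ones, $x$ need only avoid the compact set $F^{-1}B$. Each translate has
measure between $|F|/c$ and $c|F|$, so the selection stops, with
\begin{equation}\label{sizes}
p_jT\leq a_j\leq p_jT+c|F|.
\end{equation}
The union $A$ of all selected translates is $(K,\epsilon)$-invariant by
\ref{unions}. Since $\mu_A(\phi)=\sum_x\frac{|Fx|}{|A|}\phi_F(x)$, summed over the
selected points, we have
\begin{equation}\label{second}
\Big\|\mu_A(\phi)-\sum_j\frac{a_j}{|A|}v_j\Big\|\leq\epsilon.
\end{equation}
Finally $|A|=\sum_ja_j$ and $\sum_jp_j=1$, so \eqref{sizes} gives $a_j/|A|\to p_j$ as
$T\to\infty$. For large $T$, \eqref{first} and \eqref{second} yield
$\|\mu_A(\phi)-m(\phi)\|<3\epsilon$.
\end{proof}

\begin{rem}
The set $F$ was arbitrary, so the proof applies unchanged to the stronger notions
of F\o{}lner net in \cite[Chapter IV]{Thesis}. Indeed, for $e\in K$, each of the
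inequalities $|KF\setminus F|<\epsilon|F|$ and
$|KF\setminus\bigcap_{k\in K}kF|<\epsilon|F|$ passes from $F$ to $A$ as in
\ref{unions}.
\end{rem}

\section*{The exceptional case}

The following completes the proof of Theorem~\ref{main}. The mean is the one
constructed in \cite{Limit}. A use of Fubini's theorem replaces the appeal made
there to a stronger F\o{}lner condition.

\begin{thm}\label{negative}
A $\sigma$-compact, non-unimodular $G$ has a mean $m\in\TLIM(G)$ which is not the
limit of any F\o{}lner net.
\end{thm}
\begin{proof}
By $\sigma$-compactness there is a F\o{}lner sequence $\{F_n\}_{n\geq1}$. Put
$X=\{x:\Delta(x)\geq1\}$. As $\Delta$ takes arbitrarily large and small values, we can
find $x_n,y_n$ with $F_nx_n\subset X$ and $|F_ny_n|\leq2^{-n}$. The set
$Y=\bigcup_nF_ny_n$ has measure at most $1$. Let $m\in\TLIM(G)$ be the average of an
accumulation point of $\{F_nx_n\}$ and one of $\{F_ny_n\}$. Then
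$m(X),m(Y)\geq\frac12$.

Since $G$ is not compact, it has a compact subset $K$ with $|K|\geq18$. If $m$ were
the limit of a F\o{}lner net, some $(K,\frac16)$-invariant $A$ would have
$\mu_A(X)>\frac13$ and $\mu_A(Y)>\frac13$. The second inequality forces $|A|<3$. By the
first, $|A\cap X\cap k^{-1}A|\geq|A|/3-|A|/6$ for each $k\in K$. Integrating over $K$,
and using $|Ax^{-1}|\leq|A|$ for $x\in X$,
\[
3|A|\leq\int_K|A\cap X\cap k^{-1}A|\dd k
=\int_{A\cap X}|K\cap Ax^{-1}|\dd x\leq|A|^2 .
\]
Thus $|A|\geq3$, a contradiction.
\end{proof}

\section*{Counting invariant means}

The count below is due to Chou \cite{Chou}, Lau and Paterson \cite{LP}, and Yang
\cite{Yang}; see also \cite{Counting}. The lower bound follows the familiar method
of disjoint supports, and I claim no novelty for it. The upper bound is read off
from \eqref{identity}.

\begin{point}\label{setup}
For $g\in P_1(G)$ put $\phi g(x)=\int\phi(xy)g(y)\dd y$. Let $\TIM(G)$ consist of those
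$m\in\TLIM(G)$ with $m(\phi g)=m(\phi)$ for all $\phi$ and $g$. By the right-hand
version of \ref{facts}(c), such means are invariant under right translation.

Suppose $G$ is noncompact, and let $\kappa$ be the least number of compact sets
that cover it. Call a set \emph{small} if fewer than $\kappa$ compact sets cover it.
Finite unions, products and inverses of small sets are small. Cover $G$ by
$\kappa$ precompact open sets; every compact set lies in a finite union of these.
So \ref{facts}(a) supplies a F\o{}lner net $\{F_i\}_{i\in I}$, indexed by pairs (finite
union, positive integer). Here $\#I=\kappa$ and $I$ has no maximal element. Fix
precompact open sets $U_i\supset F_i\cup\{e\}$.
\end{point}

\begin{lem}\label{place}
Let $\#J\leq\kappa$. For $j\in J$, let $P_j,Q_j$ be precompact, and suppose $Y_j$ is
not small. There are $x_j\in Y_j$ such that the sets $P_jx_jQ_j$ are disjoint.
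\end{lem}
\begin{proof}
Well-order $J$ so that each element has fewer than $\kappa$ predecessors.
Recursively take $x_j\in Y_j$ outside the small set
$\bigcup_{k<j}P_j^{-1}P_kx_kQ_kQ_j^{-1}$.
\end{proof}

\begin{thm}
For noncompact $G$, both $\TIM(G)$ and $\TLIM(G)$ have cardinality $2^{2^\kappa}$, as
does the set of accumulation points of some F\o{}lner net.
\end{thm}
\begin{proof}
Fix a compact $F$ with $|F|>0$. The subset $\{\mu_{Fx}:x\in G\}$ of $L_1(G)$ is a union
of $\kappa$ compact metric spaces, so it has a dense subset of size at most
$\kappa$. Each function $\phi_F$ is determined by the values of $\phi$ on that
subset, so there are at most $2^\kappa$ such functions. By \eqref{identity},
$m\in\TLIM(G)$ is determined by its values on them. Hence
$\#\TLIM(G)\leq2^{2^\kappa}$.

By Lemma~\ref{place}, choose disjoint sets $U_ix_{i\alpha}U_i^{-1}$ for $i\in I$ and
$\alpha<\kappa$. The open sets $W_\alpha=\bigcup_iU_ix_{i\alpha}U_i^{-1}$ are disjoint.
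Suppose a closed set $S$ of means contains, for each $\alpha$, some $m_\alpha$ with
$m_\alpha(W_\alpha)=1$. The limit of $\{m_\alpha\}$ along an ultrafilter $p$ on $\kappa$
lies in $S$, and gives mass $1$ to $\bigcup_{\alpha\in E}W_\alpha$ exactly when
$E\in p$. There are $2^{2^\kappa}$ ultrafilters on $\kappa$ \cite{Pospisil}, so
$\#S\geq2^{2^\kappa}$. We apply this twice.

First, order $I\times\kappa$ lexicographically, and let $S$ be the set of
accumulation points of the F\o{}lner net $\{F_ix_{i\alpha}\}$. Fixing $\alpha$ gives a
subnet of subsets of $W_\alpha$, and any accumulation point of it serves as
$m_\alpha$.

Second, let $S=\TIM(G)$. For fixed $\alpha$, the densities
$f_i=\mu_{F_ix_{i\alpha}}*\mu_{F_i}^\dag$ are supported in $W_\alpha$. By
\ref{facts}(b) and the involution, $\|g*f_i-f_i\|_1$ and $\|f_i*g-f_i\|_1$ tend to
zero for each $g\in P_1(G)$. Any accumulation point of $\{f_i\}$ serves as $m_\alpha$.
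\end{proof}

\section*{Paterson's conjecture without structure theory}

Theorem~\ref{paterson} was proved by Paterson \cite{Paterson} for compactly
generated groups, by Milnes \cite{Milnes} for $\sigma$-compact groups, and by
Hopfensperger \cite{Counting} in general. Milnes noticed the relevance of the next
lemma. In \cite{Thesis} it is deduced from the structure theorem for groups with
precompact conjugacy classes, but a standard category argument suffices. We shall
also do without unimodularity and symmetric F\o{}lner sets. Write
$C^H=\{hch^{-1}:c\in C,\ h\in H\}$.

\begin{lem}\label{baire}
If all conjugacy classes of $G$ are precompact, then so is $C^G$ for every compact
$C$.
\end{lem}
\begin{proof}
A set that is not precompact has a countable subset that is not precompact: pick
points $y_n\notin\{y_1,\ldots,y_{n-1}\}V$ in it, with $V$ a compact neighborhood of
$e$. So it suffices to show that $C^H$ is precompact for each $\sigma$-compact open
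subgroup $H\supset C$. Take compact $K_n\subset H$ such that every compact subset of
$H$ lies in one of them. The closed sets $B_n=\{x\in H:x^H\subset K_n\}$ cover $H$, so
one of them has interior by Baire's theorem. For that $n$, we have $C\subset EB_n$
with $E\subset H$ finite. Thus $C^H\subset E^HK_n$, which is precompact.
\end{proof}

\begin{thm}\label{paterson}
$\TLIM(G)=\TIM(G)$ exactly when all conjugacy classes of $G$ are precompact.
\end{thm}
\begin{proof}
Suppose the classes are precompact. Let $m\in\TLIM(G)$ and $\|\phi\|_\infty\leq1$, and
let $g\in P_1(G)$ have compact support $C$. By Lemma~\ref{baire} there is a
$((C^G)^{-1},\epsilon)$-invariant set $F$. Put $\psi=\mu_F*\phi$. For $x\in G$, $c\in C$
and $z=xcx^{-1}$,
\[
|\psi(xc)-\psi(x)|=|\psi(zx)-\psi(x)|\leq|z^{-1}F\Sdiff F|/|F|<\epsilon.
\]
Hence $\|\psi g-\psi\|_\infty\leq\epsilon$. Since $\psi g-\psi=\mu_F*(\phi g-\phi)$, we get
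$|m(\phi g-\phi)|\leq\epsilon$. As $\epsilon$ is arbitrary and such $g$ are dense in
$P_1(G)$, we conclude $m\in\TIM(G)$.

Conversely, suppose $a^G$ is not precompact, and use the notation of \ref{setup}.
Put $C_i=U_i^{-1}U_i$ and $Y_i=\{x:xax^{-1}\notin C_i\}$. If $Y_i$ were small, there
would be some $t\notin Y_iY_i^{-1}$. For every $x$, one of $x$ and $tx$ would then lie
outside $Y_i$, putting $a^G$ inside the precompact set $C_i\cup t^{-1}C_it$. So $Y_i$
is not small, and Lemma~\ref{place} gives $x_i\in Y_i$ with the sets $U_ix_i\{e,a\}$
disjoint. Also $U_ix_i\cap U_ix_ia=\varnothing$, because $x_i\in Y_i$. The open set
$W=\bigcup_iU_ix_i$ is therefore disjoint from $Wa$. An accumulation point $m$ of
$\{F_ix_i\}$ has $m(W)=1$ and $m(Wa)=0$, so $m\in\TLIM(G)\setminus\TIM(G)$.
\end{proof}

\section*{Lattices}

\begin{point}
Let $\Gamma<G$ be a lattice, and $\lambda$ the invariant probability measure on
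$G/\Gamma$. Recall that $G$ is then unimodular, and that Haar measure can be scaled
so that Weil's formula holds:
\[
\int_Gh=\int_{G/\Gamma}\sum_{\gamma\in\Gamma}h(x\gamma)\dd\lambda(x\Gamma),
\qquad h\in C_c(G).
\]
Let $\LUC(G)$ be the bounded continuous $f$ with $\|l_vf-f\|_\infty\to0$ as $v\to e$.
We use the standard fact that restriction identifies $\TLIM(G)$ with the
left-invariant means on $\LUC(G)$; see \cite[Section 2.2]{Greenleaf}. Writing
$\LIM(\Gamma)$ for the left-invariant means on $\ell_\infty(\Gamma)$, define
$\iota:\LIM(\Gamma)\to\TLIM(G)$ by
\[
\iota n(f)=\int_{G/\Gamma}n\big(\eta\mapsto f(x\eta)\big)\dd\lambda(x\Gamma),
\qquad f\in\LUC(G).
\]
Grosvenor \cite{Grosvenor} proved that $\iota$ is injective. Hopfensperger
\cite{Lattice} decided when it is onto, using Theorem~\ref{main}. Here surjectivity
comes instead from the uniqueness of Haar measure, as in the classical description
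of invariant measures on an induced $G$-space.
\end{point}

\begin{thm}
The map $\iota$ is always injective. It is onto exactly when $G/\Gamma$ is compact.
\end{thm}
\begin{proof}
For $h\in C_c(G)$ and $u\in\ell_\infty(\Gamma)$, put
$h*u(x)=\sum_\gamma h(x\gamma^{-1})u(\gamma)$. A compact set $C$ contains at most
$\#(\Gamma\cap C^{-1}C)$ points of any coset $x\Gamma$, so uniform continuity of $h$
gives $h*u\in\LUC(G)$. For fixed $x$, the sum
$h*u(x\eta)=\sum_\gamma h(x\gamma)\,l_\gamma u(\eta)$ is finite. Weil's formula then
yields
\begin{equation}\label{iota}
\iota n(h*u)=n(u)\int_Gh\qquad\text{for } n\in\LIM(\Gamma).
\end{equation}
In particular $\iota$ is injective.

Suppose $G/\Gamma$ is not compact. Take $h\in C_c(G)$ with integral $1$ and support
$C$, and a F\o{}lner net $\{F_i\}$. Choose $x_i\notin F_i^{-1}C\Gamma$. Then $h*1$ vanishes
on each $F_ix_i$, so an accumulation point $m$ of $\{F_ix_i\}$ has $m(h*1)=0$. By
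\eqref{iota}, $m$ is not in the range of $\iota$.

Suppose $G/\Gamma$ is compact. Take $k\geq0$ in $C_c(G)$ with $k*1>0$ everywhere, and
put $h_0=k/(k*1)$. Then $h_0*1=1$ and $\int h_0=1$. Given $m\in\TLIM(G)$, define a mean
on $\Gamma$ by $n(u)=m(h_0*u)$. For $u\geq0$, the functional $h\mapsto m(h*u)$ is
positive and left-invariant on $C_c(G)$, hence a multiple of the Haar integral.
Evaluating at $h_0$, and extending linearly in $u$,
\begin{equation}\label{haar}
m(h*u)=n(u)\int_Gh.
\end{equation}
For $\eta\in\Gamma$ we have $h_0*l_\eta u=h'*u$, where $h'(y)=h_0(y\eta^{-1})$ has
integral $1$. So $n\in\LIM(\Gamma)$ by \eqref{haar}. By \eqref{iota}, $\iota n$ agrees
with $m$ on every $h*u$.

It remains to see that these functions span a dense subspace of $\LUC(G)$. Given
$f$ and $\epsilon$, take an open $V\ni e$ with $|f(vy)-f(y)|\leq\epsilon$ for $v\in V$,
$y\in G$. By a partition of unity, write $h_0$ as a finite sum of functions
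$h_j\geq0$ in $C_c(G)$, $j\geq1$, each supported in some $Vt_j$. Put
$u_j(\gamma)=f(t_j\gamma)$. If $h_j(x\gamma^{-1})\neq0$ then $x\in Vt_j\gamma$. As
$h_0*1=1$, it follows that
\[
\Big|f(x)-\sum_jh_j*u_j(x)\Big|
\leq\sum_{j,\gamma}h_j(x\gamma^{-1})\,|f(x)-f(t_j\gamma)|\leq\epsilon.\qedhere
\]
\end{proof}

\end{document}
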